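\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{cor}{Corollary}
\newtheorem{te}[cor]{Theorem}
\newtheorem{prop}[cor]{Proposition}
\newtheorem{lemma}[cor]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[cor]{Definition}
\theoremstyle{remark}
\newtheorem{ob}[cor]{Remark}
\newtheorem{example}[cor]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\oX}{\overline{X}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cun}{\mathcal{C}^{\infty}}
\newcommand{\cunc}{\mathcal{C}^{\infty}_c}
\newcommand{\one}{\mathbf{1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
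\title[Sharp Weyl laws on conformally cusp manifolds]{Weyl laws with optimal
remainder for $k$-form and magnetic Laplacians on conformally cusp manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be an open $n$-manifold with a conformally cusp metric $x^{2p}g_0$,
$p>0$. Gol\'enia and Moroianu showed that the $k$-form Laplacian has discrete
spectrum when the boundary has no cohomology in degrees $k$ and $k-1$, and they
found the leading term of its counting function. We determine this function up
to $O(\lambda^{(n-1)/2})$, for every $p>0$ and every cusp metric $g_0$. The
formula has two terms, which come from a renormalized volume and from a zeta
function at infinity. The remainder is optimal, and it improves to
$o(\lambda^{(n-1)/2})$ when the periodic geodesics have measure zero. The same
asymptotics hold for magnetic Laplacians and for squares of Dirac operators.
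\end{abstract}
\maketitle

\section*{Introduction}

On a closed manifold of dimension $n$, the counting function of a Laplacian
differs from the Weyl term by $O(\lambda^{(n-1)/2})$ \cite{hor}. Our aim is to
reach the same accuracy on a class of open manifolds where the counting function
may grow like an arbitrarily large power of $\lambda$. Let $X$ be the interior
of a compact manifold of dimension $n\geq2$ with boundary $M$, endowed with a
conformally cusp metric $g_p$, $p>0$. These metrics are defined in
Eq.\ \eqref{pme}. The simplest of them is given on the end by
\begin{align}\label{mc}
g_p=y^{-2p}(dy^2+h),&&y\to\infty,
\end{align}
for a metric $h$ on $M$. The volume is finite for $p>1/n$, and the metric is
complete for $p\leq1$.

Suppose that the Betti numbers $h^k(M)$ and $h^{k-1}(M)$ are zero. Gol\'enia and
Moroianu \cite[Theorems 1 and 3]{GM}, \cite{GMh} proved that the Laplacian
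$\Delta_{k,p}$ on $k$-forms is then essentially self-adjoint with discrete
spectrum. They also proved that the number $N_{k,p}(\lambda)$ of eigenvalues not
exceeding $\lambda$ is equivalent to $C_1\lambda^{n/2}$,
$C_2\lambda^{n/2}\log\lambda$ or $C_3\lambda^{1/2p}$, according to whether $p$
is larger than, equal to or smaller than $1/n$.

Our refinement involves three objects from Section \ref{s:set}: the volume $|M|$
of the boundary, the renormalized volume $\Vol_R(X,g_p)$, which is the ordinary
volume if $p>1/n$, and the normal operator $\cN(\xi)$ of $x^{2p}\Delta_{k,p}$,
which is a family of positive elliptic operators on $M$. Set
\begin{align}\label{zeta}
Z(\sigma):=\frac1{2\pi}\int_\R\Tr\big(\cN(\xi)^{-\sigma/2}\big)\,d\xi,&&
c_n:=\frac{\Vol(S^{n-1})}{n(2\pi)^n}.
\end{align}
The integral converges for $\Re\sigma>n$. We shall see that $Z$ extends
meromorphically to $\Re\sigma>n-3/2$, where its only real pole is a simple one
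at $n$. Let $Z_0$ be the constant term of its Laurent series at $n$.

\begin{te}\label{t:main}
Let $p>0$, let $g_p$ be any metric of the form \eqref{pme}, and assume that
$h^k(M)=h^{k-1}(M)=0$. Then, as $\lambda\to\infty$,
\begin{equation}\label{law}
N_{k,p}(\lambda)=W(\lambda)+O\big(\lambda^{(n-1)/2}\big),
\end{equation}
where
\[W(\lambda):=\begin{cases}
C_1\lambda^{n/2}&\text{for $p>\frac1{n-1}$,}\\[2pt]
C_1\lambda^{n/2}+C_3\lambda^{1/2p}&
\text{for $0<p\leq\frac1{n-1}$, $p\neq\frac1n$,}\\[2pt]
C_2\lambda^{n/2}\log\lambda+(C_1+C_4)\lambda^{n/2}&\text{for $p=\frac1n$.}
\end{cases}\]
With $r:=\binom nk$ and $\kappa:=rc_n|M|$, the constants are
\begin{align*}
C_1&=rc_n\Vol_R(X,g_p),&C_2&=n\kappa/2,\\
C_3&=Z(1/p),&C_4&=Z_0-\kappa.
\end{align*}
\end{te}

Thus the volume term survives, in renormalized form, when the volume is
infinite. The term from infinity survives, by analytic continuation, when the
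volume is finite. However small $p$ is, there are no further terms between
$\lambda^{1/2p}$ and $\lambda^{n/2}$. The remainder behaves as it does on closed
manifolds.

\begin{te}\label{t:sharp}
Keep the hypotheses of Theorem \ref{t:main}, with $0\leq k\leq n$.
\begin{enumerate}
\item If the periodic geodesics of $g_p$ form a set of measure zero in $S^*X$,
then the remainder in \eqref{law} is $o(\lambda^{(n-1)/2})$.
\item Every metric $g_p$ can be modified inside a ball so that the remainder in
\eqref{law} is not $o(\lambda^{(n-1)/2})$.
\end{enumerate}
\end{te}

The proof uses only that $\Delta_{k,p}$ is non-negative, of Laplace type and
fully elliptic. We call such operators \emph{admissible} (Definition
\ref{d:adm}).

\begin{te}\label{t:gen}
Theorem \ref{t:main} and part (1) of Theorem \ref{t:sharp} hold for the counting
function of every admissible operator, with $r$ equal to the rank of the bundle
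on which it acts.
\end{te}

This applies to the magnetic Laplacians of \cite{GM,GMm} with real trapping
potential, see Section \ref{s:magn}. It also applies to the squares of the Dirac
operators of \cite{wlom}, where Moroianu suggested that the wave equation should
lead to a remainder estimate.

The closest earlier result known to us is due to Morame and Truc
\cite[Theorem 1.2]{MT}. They treat scalar magnetic Laplacians for the metric
\eqref{mc}, with $1/n<p\leq1$ and a potential independent of $y$. By separating
variables they obtain $C_1\lambda^{n/2}$ with the error
$O(\lambda^{(n-1)/2}\log\lambda)$ for $p\geq1/(n-1)$, and with the error
$O(\lambda^{1/2p})$ for $1/n<p<1/(n-1)$. Theorem \ref{t:gen} removes the
logarithm in the first range and turns the error into an explicit term in the
second. It also covers forms, infinite volume, incomplete metrics, and metrics
for which variables do not separate. For general conformally cusp metrics only
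leading terms seem to have been known. The recent semiclassical laws of Ponge
\cite{ponge} are also of leading order.

There are related results in other geometries. Euclidean domains with cusps or
horns are studied by Ivrii \cite{ivrii} and by van den Berg and Lianantonakis
\cite{BL}. For hyperbolic cusps with continuous spectrum, Parnovski \cite{par}
and Bonthonneau \cite{bon} give sharp remainders for a counting function which
includes the scattering phase.

Let us describe the method. We cut the end into slices $y\approx Y$. At energy
$\lambda$, a slice looks like a cylinder of length $Y$ at frequency
$t=\lambda^{1/2}Y^{-p}$. The local Weyl law gives it an error $O(Yt^{n-1})$,
which is too large as soon as $p\leq1/(n-1)$. We gain almost the whole factor
$Y$, uniformly in $t$. Indeed, a translation in $y$ essentially multiplies the
Laplacian by a constant. The resulting positive commutator makes the spectral
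function of a model of the slice smooth, so that it can be computed from the wave
equation at short times.

Working at each scale with the longest available propagation time is the strategy
of \cite{ivrii}. The principle that a spectral function without trapping is
determined by its smoothed version is familiar from scattering theory
\cite{PS}. Our commutator argument is a version for traces of that of Jensen,
Mourre and Perry \cite{JMP}. On the compact part of $X$ we use the arguments of
H\"ormander \cite{hor} and of Duistermaat and Guillemin \cite{DG}.

\section{Laplace type operators of a cusp metric}\label{s:set}

We adopt the conventions of \cite{GM}. Let $\oX$ be a compact manifold with
boundary $M$ and interior $X$. Fix a boundary-defining function $x$ and a product
decomposition near $M$, and put $y:=1/x$. The metrics under consideration are
\begin{align}\label{pme}
g_p=x^{2p}g_0,&&g_0=a\Big(\frac{dx}{x^2}+\alpha(x)\Big)^2+h(x)
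\quad\text{near $M$}.
\end{align}
The positive function $a$, the $1$-forms $\alpha(x)$ and the metrics $h(x)$ on
$M$ are smooth down to $x=0$, with boundary values $a_0,\alpha_0,h_0$. The cusp
metric $g_0$ is \emph{exact} if $a_0=1$ and $\alpha_0$ is exact. We do not assume
this.

Give $M$ the measure $dm:=a_0^{1/2}dh_0$, of total mass $|M|$. On the end,
\begin{align}\label{gamma}
dg_p=y^{-np}\gamma\,dy\,dm,&&\gamma=1+O(1/y).
\end{align}
Let $I_p(R):=R^{1-np}/(1-np)$ for $np\neq1$, and $I_{1/n}(R):=\log R$. By
\eqref{gamma}, the following limit exists:
\[\Vol_R(X,g_p):=\lim_{R\to\infty}
\big(\Vol(\{y\leq R\},g_p)-|M|\,I_p(R)\big).\]

Let $E\to\oX$ be a Hermitian bundle of rank $r$. Near $M$ we identify it
isometrically with the pull-back of $E_{|M}$. A \emph{cusp differential operator}
$Q$ is a differential operator which near $M$ is a polynomial in
$\partial_y=-x^2\partial_x$ and in derivatives along $M$, with coefficients
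smooth down to $x=0$. Its \emph{normal operator} is the family
$(e^{i\xi y}Qe^{-i\xi y})_{|x=0}$, $\xi\in\R$, of operators on $M$. Conjugation
by a power of $x$ preserves cusp operators and their normal operators.

\begin{defi}\label{d:adm}
A second order differential operator $H$ on $E$ is \emph{admissible} if
\begin{itemize}
\item its principal symbol is $|\cdot|^2_{g_p}$ times the identity;
\item it is symmetric and non-negative on $\cunc(X,E)$ for the measure
$x^cdg_0$, for some $c\in\R$;
\item $x^{2p}H$ is a cusp differential operator whose normal operator $\cN(\xi)$
is invertible for every $\xi\in\R$.
\end{itemize}
\end{defi}

By \cite[Theorem 7]{GM} or \cite[Proposition 3.1]{GMh}, the third condition holds
for $\Delta_{k,p}$, acting on the bundle of cusp $k$-forms, exactly when
$h^k(M)=h^{k-1}(M)=0$. The other two are clear, with the fibre metric of $g_0$
and $c=(n-2k)p$. Hence Theorem \ref{t:gen} contains Theorem \ref{t:main} and
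part (1) of Theorem \ref{t:sharp}.

From now on $H$ is the Friedrichs extension of an admissible operator. (It is the
only self-adjoint extension \cite{wlom}, but we shall not need this.) After
conjugating by a power of $x$, and by a positive function equal to
$\gamma^{1/2}$ on the end, we may suppose that the measure on the end is
$dy\,dm$. This does not affect $\cN(\xi)$. On the end we then have
\begin{align}\label{HQ}
H=y^pQy^p,&&Q=Q_\infty+Q'.
\end{align}
Here $Q_\infty$ is the translation invariant operator on $\R\times M$ which acts
as $\cN(\xi)$ on sections of the form $e^{-i\xi y}u$, $u\in\cun(M,E)$. Both
$Q_\infty$ and $Q'$ are symmetric. The coefficients of $Q'$ are $O(1/y)$, and
remain so after any number of derivatives $y\partial_y$ and derivatives along
$M$. Sobolev spaces on $\R\times M$ always refer to the product structure.

\begin{lemma}\label{l:coer}
There exist $c,C>0$ such that
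\begin{align}
\la Q_\infty u,u\ra&\geq c\|u\|^2_{H^1}&&\text{for $u\in H^1(\R\times M,E)$},
\label{coer}\\
\|y^pu\|^2&\leq C\big(\la Hu,u\ra+\|u\|^2\big)&&
\text{for $u$ in the form domain of $H$.}\label{tail}
\end{align}
In particular $H$ has compact resolvent. The function
\[F(t):=\frac1{2\pi}\int_\R\Tr\one_{[0,t^2]}(\cN(\xi))\,d\xi,\qquad t\geq0,\]
vanishes near $0$ and is $O(t^n)$.
\end{lemma}
\begin{proof}
Fix a unitary connection $\nabla$ on $E_{|M}$. G\aa rding's inequality on the
cylinder and Plancherel's formula give
$\cN(\xi)\geq c(1+\xi^2+\nabla^*\nabla)-C$. The lowest eigenvalue of $\cN(\xi)$
is continuous in $\xi$, never vanishes, and tends to $+\infty$ with $|\xi|$. It
therefore has a positive lower bound. A convex combination of the two
inequalities yields $\cN(\xi)\geq c'(1+\xi^2+\nabla^*\nabla)$. This gives
\eqref{coer} and, by Weyl's law on $M$, the assertions about $F$.

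By \eqref{HQ}, $Q$ also satisfies \eqref{coer} on sections supported far enough
in the end. Take $\psi_1^2+\psi_2^2=1$, with $\psi_1\in\cunc(X)$ and with
$\psi_2$ smooth and supported in that region. For $u\in\cunc(X,E)$,
\[\la Hu,u\ra=\sum_{i=1}^2\Big(\la H\psi_iu,\psi_iu\ra
-\big\||d\psi_i|_{g_p}u\big\|^2\Big)\geq c\|y^p\psi_2u\|^2-C\|u\|^2.\]
This proves \eqref{tail}. Compactness follows from Rellich's lemma.
\end{proof}

Let $N$ be the counting function of $H$. For a bounded function $\psi$ set
\[N_\psi(\mu):=\Tr\big(\psi\one_{[0,\mu^2]}(H)\big),\]
so that $N_1(\mu)=N(\mu^2)$.

We shall use finite propagation speed in the following standard form. Let
$L_1,L_2$ be semibounded self-adjoint extensions of operators of Laplace type,
possibly on different manifolds, which coincide on an open set $O$. Suppose that
the closed $S$-neighborhood of $\supp u$, for the metric given by the principal
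symbol, is a compact subset of $O$. Then
$\cos(s\sqrt{L_1})u=\cos(s\sqrt{L_2})u$ for $|s|\leq S$. Hence
\begin{equation}\label{fps}
f(\sqrt{L_1})u=f(\sqrt{L_2})u
\end{equation}
for every even Schwartz function $f$ with $\supp\hat f\subset[-S,S]$. No
completeness assumption is needed.

\section{The spectral function of a slice}\label{s:slice}

Fix $0\leq\chi\in\cunc((1/2,2))$ with $\int\chi(s)\,ds/s=1$, and put
$\chi_Y:=\chi(y/Y)$. Define
\begin{gather*}
\Phi(t):=\int\chi(s)F(ts^{-p})\,ds,\qquad
b(\sigma):=\int\chi(s)s^{-p\sigma}ds,\\
v_Y:=\int\chi_Y\,(y/Y)^{-np}(\gamma-1)\,dy\,dm.
\end{gather*}
By \eqref{gamma}, $v_Y$ is bounded. Fix $t_0\in(0,1]$ such that $\Phi=0$ on
$[0,t_0]$. Since $\Phi(t)=t^{1/p}\int\chi(t^{1/p}s)F(s^{-p})\,ds$, the function
$\Phi$ is smooth and
\begin{equation}\label{Phider}
|\Phi^{(j)}(t)|\leq C_jt^{n-j},\qquad t>0,\ j\geq0.
\end{equation}
We extend $\Phi$ as an odd function and write $\la t\ra:=1+|t|$. Throughout this
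section $Y\geq Y_0$ for a sufficiently large $Y_0$, and \emph{all constants are
independent of $Y$}. The main estimate of the paper is the following.

\begin{prop}\label{p:slice}
For every $\varepsilon>0$ there exists $C$ such that for all $Y\geq Y_0$ and
$\mu>0$, with $t:=\mu Y^{-p}$,
\[\big|N_{\chi_Y}(\mu)-Y\Phi(t)-rc_nv_Yt^n\big|
\leq CY^\varepsilon\la t\ra^{n-1}.\]
\end{prop}

We prove it first for a model of the slice.

\subsection{The model operator}
Choose a real $\vartheta\in\cunc((1/8,8))$ equal to $1$ on $[1/4,4]$. Choose
$\phi\in\cun(\R)$ with $\phi(s)=p\log s$ on $[1/4,4]$, with $\phi'>0$ everywhere,
and with $\phi'=1$ outside a compact set. On $\R\times M$ put
\begin{align*}
Q_Y:=Q_\infty+\vartheta(y/Y)Q'\vartheta(y/Y),&&w:=e^{\phi(y/Y)}.
\end{align*}
The coefficients of $Q_Y-Q_\infty$ are $O(1/Y)$, together with their derivatives
with respect to $Y\partial_y$ and along $M$. By \eqref{coer}, the form
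\[q(u):=\la Q_Ywu,wu\ra,\qquad u\in\cG:=\{u\in L^2;\ wu\in H^1\},\]
is uniformly equivalent to $\|wu\|_{H^1}^2$. It is thus closed, and it defines an
injective non-negative self-adjoint operator $P=P_Y=wQ_Yw$. By construction,
\begin{equation}\label{agree}
P=Y^{-2p}H\qquad\text{on }\{Y/4<y<4Y\}.
\end{equation}

Let $U_\tau$ be the translation $u(y,\cdot)\mapsto u(y+\tau Y,\cdot)$. It
preserves $\cG$, since $\phi'$ is bounded. For $|\tau|\leq1$ put
\begin{align*}
P(\tau):=U_\tau PU_{-\tau},&&B(\tau):=U_\tau\chi_Y(P+1)^{-n}U_{-\tau}.
\end{align*}

\begin{lemma}\label{l:model}
The family $P(\tau):\cG\to\cG^*$ is smooth in norm, and
\begin{align}\label{mourre}
|\la P^{(j)}(\tau)u,u\ra|\leq C_jq(u),&&\la P'(0)u,u\ra\geq c\,q(u)
\end{align}
for some $c>0$. The family $B(\tau)$ is smooth in trace norm, and
$\|B^{(j)}(\tau)\|_1\leq C_jY$.
\end{lemma}
\begin{proof}
We have $P(\tau)=wS(\tau)w$, where
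\begin{align*}
S(\tau)=k_\tau U_\tau Q_YU_{-\tau}k_\tau,&&
k_\tau=e^{\phi(y/Y+\tau)-\phi(y/Y)}.
\end{align*}
All derivatives of the coefficients of $S(\tau)$, including those in $\tau$, are
uniformly bounded. This gives smoothness and the first inequality. With
$k:=\phi'(y/Y)^{1/2}$ we have, as operators from $H^1$ to $H^{-1}$,
\[S'(0)=k^2Q_\infty+Q_\infty k^2+O(1/Y)=2kQ_\infty k+O(1/Y).\]
Multiplication by $1/k$ is uniformly bounded on $H^1$, so the second inequality
follows from \eqref{coer}. Multiplication by $1/k_\tau$ is uniformly bounded as
well, so the form of $P(\tau)$ is uniformly equivalent to $q$.

It follows that $(P(\tau)+1)^{-1}$ is smooth, with uniformly bounded derivatives,
as an operator from $\cG^*$ to $\cG$ and therefore on $L^2$. Let $f\in L^2$ and
$u(\tau):=(P(\tau)+1)^{-n}f$. Then $\|u^{(j)}\|\leq C_j\|f\|$. In the sense of
distributions, $(P(\tau)+1)^nu=f$ and, for $j\geq1$,
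\[(P(\tau)+1)^nu^{(j)}=-\sum_{i<j}\binom ji
\big(\partial_\tau^{j-i}(P(\tau)+1)^n\big)u^{(i)}.\]
For each fixed $A$, the operators $P(\tau)$ are uniformly elliptic on
$\{|y|\leq AY\}$, and all derivatives of their coefficients are uniformly bounded
there. Interior elliptic estimates and induction on $j$ give
$\|u^{(j)}\|_{H^{2n}(|y|\leq AY)}\leq C_{j,A}\|f\|$.

Hence $B^{(j)}(\tau)$ is uniformly bounded from $L^2$ to the space of $H^{2n}$
sections supported in $\{|y|\leq3Y\}$. The inclusion of this space in $L^2$ has
trace norm $O(Y)$, as one sees from a partition of unity with $O(Y)$ pieces of
unit length. This bounds the trace norms of all the derivatives. Smoothness in
trace norm then follows from Taylor's formula.
\end{proof}

\subsection{Smoothness of the spectral function}
Set
\[e_Y(t):=\sgn(t)\Tr\big(\chi_Y\one_{[0,t^2]}(P)\big).\]
The power of $t$ in the next statement is crude. What matters is that a
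derivative $t\partial_t$ costs nothing.

\begin{prop}\label{p:smooth}
We have $|e_Y(t)|\leq CY\la t\ra^{2n}$. The function $e_Y$ is smooth for $t>0$,
and $|e_Y^{(j)}(t)|\leq C_jYt^{2n-j}$ for $t\geq t_0/2$.
\end{prop}
\begin{proof}
The formula $\mathfrak n(\Omega):=\Tr(B(0)\one_\Omega(P))$ defines a positive
measure on $(0,\infty)$ of mass $O(Y)$, and
$e_Y(t)=\int_{(0,t^2]}(1+\nu)^nd\mathfrak n(\nu)$ for $t>0$. It suffices to show
that $\mathfrak n$ has a smooth density whose $l$-th derivative is
$O(Y\nu^{-l-1})$ for each $l\geq0$. By the Stieltjes inversion formula, this
follows from the estimate
\begin{equation}\label{res}
\big|\Tr\big(B(0)(P-\omega)^{-l-1}\big)\big|\leq C_lY\nu^{-l-1},\qquad
\nu:=\Re\omega>0,\quad\Im\omega>0.
\end{equation}

To prove it, put $J:=l+2$ and
\[P(\tau,\theta):=\sum_{j=0}^J\frac{(-i\theta)^j}{j!}P^{(j)}(\tau).\]
Define $B(\tau,\theta)$ in the same way. With
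$\cD:=\partial_\theta+i\partial_\tau$, the sums telescope:
\begin{align}\label{dbar}
\cD P(\tau,\theta)=\frac{i(-i\theta)^J}{J!}P^{(J+1)}(\tau),&&
\cD B(\tau,\theta)=\frac{i(-i\theta)^J}{J!}B^{(J+1)}(\tau).
\end{align}
The forms $P^{(j)}(0)$ are symmetric. So by \eqref{mourre} there is
$\theta_0\in(0,1]$, depending on $l$ but not on $Y$, such that for
$0\leq\theta\leq\theta_0$,
\begin{align*}
\Re\la P(0,\theta)u,u\ra\leq2q(u),&&
-\Im\la P(0,\theta)u,u\ra\geq\tfrac c2\theta q(u).
\end{align*}
The number $\zeta:=\la(P(0,\theta)-\omega)u,u\ra$ therefore satisfies
$\frac c2\theta q(u)\leq|\zeta|$ and $\nu\|u\|^2\leq|\zeta|+2q(u)$. Thus
\[q(u)+\nu\|u\|^2\leq C\theta^{-1}|\zeta|.\]

Give $\cG$ the norm $(q(u)+\nu\|u\|^2)^{1/2}$. By the Lax--Milgram lemma,
$P(0,\theta)-\omega$ has an inverse $\cG^*\to\cG$ of norm at most $C/\theta$.
Since $P(\tau,\theta)=U_\tau P(0,\theta)U_{-\tau}$, the inverse
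$R(\tau,\theta):=(P(\tau,\theta)-\omega)^{-1}$ exists for all $|\tau|\leq1$. For
fixed $\omega$ it is smooth down to $\theta=0$, because $\omega$ is not real. The
inclusions $\cG\subset L^2\subset\cG^*$ have norm at most $\nu^{-1/2}$. Using
$\cD R=-R(\cD P)R$ and \eqref{dbar}, we get at $\tau=0$, in the operator norm of
$L^2$,
\begin{align}\label{Rb}
\|R\|\leq C\theta^{-1}\nu^{-1},&&\|\cD R\|\leq C\theta^{J-2}\nu^{-1}.
\end{align}

Consider now $\Gamma:=\Tr\big(B(\tau,\theta)R(\tau,\theta)^{l+1}\big)$. Changing
$\tau$ conjugates the operator under the trace by a unitary, so $\Gamma$ depends
only on $\theta$, and $\Gamma'(\theta)=\cD\Gamma$. By the Leibniz rule,
\eqref{dbar}, \eqref{Rb} and Lemma \ref{l:model},
\[|\Gamma'(\theta)|\leq CY\big(\theta^{J-l-1}+\theta^{J-2-l}\big)\nu^{-l-1}
\leq2CY\nu^{-l-1}.\]
Also $|\Gamma(\theta_0)|\leq CY\nu^{-l-1}$ by \eqref{Rb}. Integrating from $0$ to
$\theta_0$ we obtain the same bound for $\Gamma(0)$, which is \eqref{res}.
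\end{proof}

\subsection{Asymptotics for the model}
We use the following notation from the Appendix. For $T\geq1$, the function $f_T$
is a smoothing of $\one_{[-1,1]}$ with $\supp\hat f_T\subset[-T,T]$, and $\cS_T$
is the corresponding smoothing operator \eqref{ST}. The quantity $\cR(L)(z)$,
defined in \eqref{cR}, is the difference between $\tr f_T(\sqrt L/t)(z,z)$ and
its Weyl term $rc(T)t^n\gamma_L(z)$, where $c(T)=c_n+O(T^{-\infty})$. The integer
$\ell$ is that of Lemma \ref{l:freeze}.

By \eqref{conv}, and by Fourier transform in $y$ for the second formula,
\begin{align}
\cS_Te_Y(t)&=\int\chi_Y\tr f_T(\sqrt P/t)(z,z)\,dy\,dm,\label{S1}\\
\cS_T\Phi(t)&=\int\chi(s)\int_M\tr f_T\big(\sqrt{s^{2p}Q_\infty}/t\big)(z,z)
\,dm\,ds.\label{S2}
\end{align}
The last kernel does not depend on the $y$ coordinate of $z$.

\begin{lemma}\label{l:Phi}
As $t\to\infty$, we have $\Phi(t)=\kappa b(n)t^n+O(t^{n-3/2})$.
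\end{lemma}
\begin{proof}
Take $T=t^{1/(2\ell)}$. For $L=s^{2p}Q_\infty$ we have $\gamma_L=s^{-np}$. By
\eqref{S2} and Lemma \ref{l:freeze},
$\cS_T\Phi(t)=rc(T)|M|b(n)t^n+O(t^{n-3/2})$. By \eqref{Phider} and Lemma
\ref{l:smoothing}, both $\cS_T\Phi(t)-\Phi(t)$ and $c(T)-c_n$ are
$O(t^{-\infty})$.
\end{proof}

\begin{lemma}\label{l:eY}
For every $\varepsilon>0$, uniformly in $t\geq0$ and $Y\geq Y_0$,
\[e_Y(t)=Y\Phi(t)+rc_nv_Yt^n+O\big(Y^\varepsilon\la t\ra^{n-1}\big).\]
\end{lemma}
\begin{proof}
Since $e_Y$ is non-decreasing and $\Phi=0$ on $[0,t_0]$, it is enough to treat
$t\geq t_0$. Choose $\delta>0$ with $(\ell+1)\delta\leq\min\{\varepsilon,1/2\}$,
and take $T:=(Yt/t_0)^\delta$. Apply Lemma \ref{l:smoothing} with
$j\geq2n/\delta$. By Proposition \ref{p:smooth} and \eqref{Phider},
\begin{equation}\label{unsm}
|e_Y(t)-\cS_Te_Y(t)|+Y|\Phi(t)-\cS_T\Phi(t)|+t^n|c(T)-c_n|\leq C.
\end{equation}

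Fix $z\in\supp\chi_Y$, with $y$ coordinate $y_1$, and let
$L_0:=(y_1/Y)^{2p}Q_\infty$. We have $T/t\leq Y^\delta/t_0$. So by \eqref{fps},
the kernel of $f_T(\sqrt P/t)$ at $(z,z)$ depends only on the restriction of $P$
to $\{|y-y_1|\leq AY^\delta\}$, for a fixed $A$. Let $\psi$ be a fixed real
cut-off function of $(y-y_1)/(AY^\delta)$ which equals $1$ on this set, and put
\[L_1:=L_0+\psi(P-L_0)\psi.\]
The coefficients of $L_1-L_0$ are $O(Y^{\delta-1})=O(Y^{-1/2})$, with all their
derivatives. By \eqref{coer}, the operators $L_0$ and $L_1$ are non-negative, and
they range over a uniform set in the sense of Section \ref{a:pert}. Moreover
$\gamma_{L_0}(z)=(y_1/Y)^{-np}$ and $\gamma_{L_1}(z)=(y_1/Y)^{-np}\gamma(z)$.
Lemma \ref{l:freeze} gives
\begin{multline*}
\tr f_T(\sqrt P/t)(z,z)-\tr f_T(\sqrt{L_0}/t)(z,z)\\
=rc(T)t^n(y_1/Y)^{-np}(\gamma(z)-1)+O\big(T^\ell Y^{\delta-1}t^{n-2}\big).
\end{multline*}
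Multiply by $\chi_Y(z)$ and integrate in $z$. From \eqref{S1} and \eqref{S2},
\[\cS_Te_Y(t)-Y\cS_T\Phi(t)=rc(T)v_Yt^n+O\big(T^\ell Y^\delta t^{n-2}\big).\]
The error is $O(Y^\varepsilon t^{n-3/2})$ by the choice of $\delta$. We conclude
with \eqref{unsm}.
\end{proof}

\subsection{Return to the manifold}
\begin{proof}[Proof of Proposition \ref{p:slice}]
The function $e(t):=\sgn(t)N_{\chi_Y}(Y^p|t|)$ is the analogue of $e_Y$ for the
operator $Y^{-2p}H$. It is non-decreasing, and polynomially bounded by local
elliptic regularity. Let $\rho_S$ be as in Lemma \ref{l:taub}. By \eqref{agree},
\eqref{fps} and \eqref{conv}, there is $c>0$ such that for $S:=cY\geq1$,
\begin{align}\label{same}
\rho_S*e=\rho_S*e_Y,&&\text{and hence}&&\rho_S*de=\rho_S*de_Y.
\end{align}
By Lemma \ref{l:eY} and \eqref{Phider}, for all $t\in\R$,
\[e_Y(t+1/S)-e_Y(t-1/S)\leq CY^\varepsilon\la t\ra^{n-1}.\]
By \eqref{T2}, the same bound holds for $|e_Y-\rho_S*e_Y|$ and for
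$S^{-1}\rho_S*de_Y$. By \eqref{same} and \eqref{T1}, it then holds for
$e(t+1/S)-e(t-1/S)$. By \eqref{T2} again, it holds for $|e-\rho_S*e|$. Thus
$|e(t)-e_Y(t)|\leq CY^\varepsilon\la t\ra^{n-1}$, and Lemma \ref{l:eY} ends the
proof.
\end{proof}

\section{Proof of Theorem \ref{t:gen}}

We begin with the continuation of $Z$. For $\Re\sigma>n$ we have
$Z(\sigma)=\sigma\int_0^\infty F(t)t^{-\sigma-1}dt$. Therefore
\begin{equation}\label{mellin}
\frac{Z(\sigma)b(\sigma)}\sigma=\int_0^\infty\Phi(t)t^{-\sigma-1}dt
=\frac{\kappa b(n)}{\sigma-n}+\Xi(\sigma),
\end{equation}
where
\[\Xi(\sigma):=\int_0^\infty\big(\Phi(t)-\kappa b(n)t^n\one_{[1,\infty)}(t)\big)
t^{-\sigma-1}dt.\]
By Lemma \ref{l:Phi}, $\Xi$ is holomorphic for $\Re\sigma>n-3/2$. The function
$b$ is entire and positive on $\R$. This proves the properties of $Z$ stated in
the introduction. Note also that $b(1/p)=1$.

For $R\geq Y_0$ set $\eta_R:=\int_R^\infty\chi_Y\,dY/Y$. This function of $y$
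takes values in $[0,1]$, vanishes for $y\leq R/2$ and equals $1$ for $y\geq2R$.

\begin{lemma}\label{l:sum}
Fix $Y_1\geq Y_0$, and let
\[I:=\lim_{R\to\infty}\Big(\int_0^R\eta_{Y_1}y^{-np}dy-I_p(R)\Big).\]
Then, as $\mu\to\infty$,
\[\int_{Y_1}^\infty\Phi(\mu Y^{-p})\,dY
=W(\mu^2)-C_1\mu^n+\kappa I\mu^n+o(\mu^{n-1}).\]
\end{lemma}
\begin{proof}
An integration by parts gives $I=-\int\chi(s)I_p(Y_1s)\,ds/s$. That is,
\[I=\frac{b(n)Y_1^{1-np}}{np-1}\quad\text{if $np\neq1$},\qquad
I=nb'(n)-\log Y_1\quad\text{if $np=1$}.\]

Suppose first that $p>1/(n-1)$, and choose $d$ with $\max\{1/p,n-3/2\}<d<n-1$. By
Lemma \ref{l:Phi}, $|\Phi(t)-\kappa b(n)t^n|\leq Ct^d$ for all $t>0$. Since
$pd>1$, the integral equals $\kappa I\mu^n+O(\mu^d)$.

Let now $\sigma:=1/p\geq n-1$ and $t_1:=\mu Y_1^{-p}$. The integral equals
$\sigma\mu^\sigma\int_0^{t_1}\Phi(t)t^{-\sigma-1}dt$. By Lemma \ref{l:Phi}, this
is
\begin{equation}\label{mid}
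\sigma\mu^\sigma\Big(\kappa b(n)\int_1^{t_1}t^{n-\sigma-1}dt+\Xi(\sigma)\Big)
+O(\mu^{n-3/2}).
\end{equation}
If $\sigma\neq n$, then by \eqref{mellin} and $b(\sigma)=1$ the main part of
\eqref{mid} is
\[Z(\sigma)\mu^\sigma+\frac{\kappa b(n)}{np-1}\mu^\sigma t_1^{n-\sigma}
=C_3\mu^{1/p}+\kappa I\mu^n.\]
If $\sigma=n$, then $b(n)=1$, and comparing constant terms at $n$ in
\eqref{mellin} gives $n\Xi(n)=Z_0+n\kappa b'(n)-\kappa$. The main part of
\eqref{mid} is then
\[\mu^n\big(n\kappa\log\mu-\kappa\log Y_1+n\Xi(n)\big)
=C_2\mu^n\log(\mu^2)+C_4\mu^n+\kappa I\mu^n.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:gen}]
Set $K:=(n+2+1/p)/(2p)$ and $\varepsilon:=1/(2K)$. Then $Kp>1$ and
$\varepsilon<p/2$. Fix $Y_1\geq Y_0$, let $\mu$ be large, and put $R:=\mu^K$. We
split
\begin{equation}\label{split}
N(\mu^2)=N_{1-\eta_{Y_1}}(\mu)+\int_{Y_1}^RN_{\chi_Y}(\mu)\frac{dY}Y
+N_{\eta_R}(\mu).
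\end{equation}

The function $1-\eta_{Y_1}$ has compact support in $X$. By Proposition
\ref{p:loc},
\[N_{1-\eta_{Y_1}}(\mu)=rc_n\mu^n\int_X(1-\eta_{Y_1})\,dg_p+E_1(\mu),\]
where $E_1=O(\mu^{n-1})$ in general, and $E_1=o(\mu^{n-1})$ if the periodic
geodesics have measure zero.

By Proposition \ref{p:slice}, the second term in \eqref{split} equals
\[\int_{Y_1}^R\Phi(\mu Y^{-p})\,dY
+rc_n\mu^n\int(\eta_{Y_1}-\eta_R)y^{-np}(\gamma-1)\,dy\,dm+E_2(\mu),\]
where, with constants \emph{independent of $Y_1$},
\[|E_2(\mu)|\leq C\int_{Y_1}^RY^\varepsilon(1+\mu Y^{-p})^{n-1}\frac{dY}Y
\leq C'\big(\mu^{1/2}+Y_1^{-p/2}\mu^{n-1}\big).\]
For large $\mu$ we have $\Phi(\mu Y^{-p})=0$ when $Y\geq R$. The part containing
$\eta_R$ is $O(\mu^nR^{-np})=O(1)$. By the definition of the renormalized volume,
\[\int_X(1-\eta_{Y_1})\,dg_p+\int\eta_{Y_1}y^{-np}(\gamma-1)\,dy\,dm+|M|I
=\Vol_R(X,g_p).\]
Lemma \ref{l:sum} now gives
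\begin{equation}\label{almost}
N(\mu^2)-N_{\eta_R}(\mu)=W(\mu^2)+E_1(\mu)+E_2(\mu)+o(\mu^{n-1}).
\end{equation}

Finally, applying \eqref{tail} to each eigensection we get
\[0\leq N_{\eta_R}(\mu)\leq C\mu^2R^{-2p}N(\mu^2)=C\mu^{-n-1/p}N(\mu^2).\]
The right-hand side of \eqref{almost} is $O(\mu^{n+1/p})$. Hence so is
$N(\mu^2)$, and therefore $N_{\eta_R}(\mu)=O(1)$. Taking $Y_1=Y_0$ in
\eqref{almost} proves \eqref{law}.

If the periodic geodesics have measure zero, then \eqref{almost} gives
\[\limsup_{\mu\to\infty}\mu^{1-n}|N(\mu^2)-W(\mu^2)|\leq C'Y_1^{-p/2}\]
for every $Y_1\geq Y_0$. We conclude by letting $Y_1\to\infty$.
\end{proof}

\begin{ob}
As in \cite{MT}, one may allow a different exponent $p$ on each component of $M$.
Lemma \ref{l:coer}, Section \ref{s:slice} and Lemma \ref{l:sum} apply to each end
separately, and one chooses $K$ according to the smallest exponent. Then $W$ is
the volume term $C_1\lambda^{n/2}$ plus the sum of the $C_2$, $C_3$ and $C_4$
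terms of the individual ends.
\end{ob}

\begin{ob}
Suppose that $\cN(\xi)$ is unitarily equivalent to $\xi^2+D$, and write
$\zeta(D,s):=\Tr D^{-s/2}$. Integrating in $\xi$ gives
\begin{equation}\label{exact}
Z(\sigma)=\frac{\Gamma\left(\frac{\sigma-1}2\right)}
{2\sqrt\pi\,\Gamma\left(\frac\sigma2\right)}\,\zeta(D,\sigma-1).
\end{equation}
For $\Delta_{k,p}$ and an exact metric, this applies with $D$ the direct sum of
the Laplacians of $h_0$ in degrees $k$ and $k-1$ \cite[Section 2]{GM}. We thus
recover the value of $C_3$ found in \cite[Theorem 3]{GM} for $p<1/n$. The same
expression gives the second term for $1/n<p\leq1/(n-1)$.
\end{ob}

\section{Optimality of the remainder}

We transplant to $X$ a positive proportion of certain large eigenspaces of the
round sphere.

\begin{proof}[Proof of Theorem \ref{t:sharp}, part (2)]
Let $V_{ij}$ be the vector field on $S^n\subset\R^{n+1}$ which generates the
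rotations of the $(i,j)$ coordinate plane, and let $\mathcal L_{ij}$ be its Lie
derivative. We recall two facts from \cite{IT}. The Laplacian on $k$-forms on
$S^n$ equals the Casimir operator $-\sum_{i<j}\mathcal L_{ij}^2$. Its non-zero
eigenvalues are of the form $(l+k)(l+n-k-1)$ or $(l+k-1)(l+n-k)$, with $l$ a
positive integer. In particular there are $O(\mu)$ distinct eigenvalues below
$\mu^2$. By Weyl's law, there are arbitrarily large eigenvalues $\mu^2$ whose
eigenspace $\mathcal E$ has dimension at least $c\mu^{n-1}$.

The $n(n+1)/2$ operators $-\mathcal L_{ij}^2$ on $\mathcal E$ are non-negative
and conjugate to each other, and their sum is $\mu^2$. Put
$\delta:=(n(n+1))^{-1/2}$. The eigenvalues of $-\mathcal L_{12}^2$ on
$\mathcal E$ lie in $[0,\mu^2]$ and have mean $2\delta^2\mu^2$. So at least
$\delta^2\dim\mathcal E$ of them are $\geq\delta^2\mu^2$. We obtain that many
orthonormal complex forms $u$ satisfying
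\begin{align*}
(\mu^{-2}\Delta-1)u=0,&&(-i\mu^{-1}\mathcal L_{12}-\nu_u)u=0,&&
\delta\leq|\nu_u|\leq1.
\end{align*}
The semiclassical principal symbols of these two equations are the scalars
$|\zeta|^2-1$ and $\zeta(V_{12})-\nu_u$. Consider the cap of radius $\delta/2$
around $(0,\ldots,0,1)$. Since $n\geq2$, we have $|V_{12}|\leq\delta/2$ on this
cap, so the two symbols have no common zero over it. By semiclassical ellipticity
\cite{DS}, the forms $u$ are uniformly $O(\mu^{-\infty})$, with all derivatives,
on the concentric cap of radius $\delta/3$.

The complement of the concentric cap of radius $\delta/4$ is diffeomorphic to a
ball. Modify $g_p$ inside a ball so that $X$ contains an isometric copy of this
complement. After multiplication by a fixed cut-off function, the forms $u$ span
a space of dimension at least $c\delta^2\mu^{n-1}$ of compactly supported forms
$v$ on $X$, on which $\|(\Delta_{k,p}-\mu^2)v\|=O(\mu^{-\infty})\|v\|$. By the
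spectral theorem, for every $j$ and all large $\mu$ in our sequence,
\[N_{k,p}(\mu^2+\mu^{-j})-N_{k,p}(\mu^2-\mu^{-j})\geq c\delta^2\mu^{n-1}.\]
For $j$ large, $W$ varies by $O(1)$ on this interval. Hence $N_{k,p}-W$ is not
$o(\lambda^{(n-1)/2})$.
\end{proof}

\section{The magnetic Laplacian}\label{s:magn}

Let $A$ be a smooth real $1$-form on $X$ which near $M$ equals
$\varphi\,dx/x^2+\theta(x)$. We assume that $\varphi$ and $\theta$ are smooth
down to $x=0$, with boundary values $\varphi_0,\theta_0$. Following \cite{GMm},
$A$ is called \emph{trapping} if there is no component of $M$ on which
$\varphi_0$ is constant and $\theta_0$ is closed with periods in $2\pi\Z$.

\begin{cor}\label{c:magn}
Let $p>0$, let $g_p$ be given by \eqref{pme}, and let $A$ be trapping. Then the
counting function of $\Delta_A:=(d+iA)^*(d+iA)$ satisfies \eqref{law} with $r=1$.
The remainder is $o(\lambda^{(n-1)/2})$ if the periodic geodesics have measure
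zero.
\end{cor}
\begin{proof}
The normal operator of $x^{2p}\Delta_A$ is invertible for all real $\xi$, by the
proof of \cite[Theorem 8]{GM}. So $\Delta_A$ is admissible.
\end{proof}

In the next two examples $n=2$, the metric is exact and $\varphi_0=0$. On a
boundary circle of length $L$ with $\int\theta_0\in2\pi(\Theta+\Z)$,
$0<\Theta<1$, formula \eqref{exact} holds with
\[\zeta(D,s)=\Big(\frac L{2\pi}\Big)^s\sum_{j\in\Z}|j+\Theta|^{-s}.\]

\begin{example}
Take $X=\R^2$, with the metric \eqref{mc} near infinity, $L=2\pi$ and $p=1/3$.
The area is infinite. For a compactly supported magnetic field of flux
$2\pi\Theta$ we find
\[N(\lambda)=\frac\pi{\sin^2(\pi\Theta)}\,\lambda^{3/2}
+\frac{\Vol_R(X,g_p)}{4\pi}\,\lambda+O(\lambda^{1/2}).\]
\end{example}

\begin{example}
Take $p=1$, with fluxes $2\pi\Theta_i$ at the cusps, and assume that the periodic
geodesics have measure zero. For each cusp, Lerch's formula gives $\zeta(D,0)=0$
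and $\zeta'(D,0)=-\log(2\sin\pi\Theta_i)$. Hence
\[N(\lambda)=\frac{\Vol(X,g_1)}{4\pi}\,\lambda
-\frac{\sqrt\lambda}\pi\sum_i\log(2\sin\pi\Theta_i)+o(\sqrt\lambda).\]
The fluxes, which are invisible in the leading term, thus determine the second
one. For a hyperbolic surface and a closed form $A$, this term is the familiar
parabolic contribution to the Selberg trace formula with a unitary character.
\end{example}

\appendix
\section{On smoothed spectral functions}

We gather here the general tools used above.

\subsection{Two convolution estimates}
For a function $k$ on $\R$ and $S>0$ write $k_S(t):=Sk(St)$. Let $\mathfrak m$ be
a positive measure of polynomial growth on $[0,\infty)$, and let
$e(t):=\sgn(t)\,\mathfrak m([0,|t|])$. For an even Schwartz function $k$,
Fubini's theorem gives
\begin{equation}\label{conv}
(k*e)(t)=\int(k*\one_{[-t,t]})\,d\mathfrak m,\qquad t\geq0.
\end{equation}
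Fix real even Schwartz functions $\rho$ and $\beta$ of integral $1$, with Fourier
transforms supported in $[-1,1]$, such that $\rho>0$ everywhere and $\hat\beta=1$
near $0$. The first lemma is the usual Fourier Tauberian argument \cite{hor}.

\begin{lemma}\label{l:taub}
Let $e$ be non-decreasing and polynomially bounded, let $S>0$, and set
$\omega(t):=e(t+1/S)-e(t-1/S)$. Then, with $C$ depending only on $\rho$ and $n$,
\begin{gather}
\omega(t)\leq CS^{-1}(\rho_S*de)(t),\label{T1}\\
|e-\rho_S*e|(t)+S^{-1}(\rho_S*de)(t)
\leq C\sum_{j\in\Z}\la j\ra^{-n-1}\omega(t+j/S).\label{T2}
\end{gather}
\end{lemma}
\begin{proof}
The first inequality holds because $\rho$ is positive, hence bounded below on
$[-1,1]$. For the first term in \eqref{T2}, integrate
$|e(t)-e(t-s/S)|\leq\sum_{|j|\leq|s|}\omega(t+j/S)$ against $\rho(s)\,ds$. For
the second, cut $\R$ into intervals of length $1/S$ centered at the points
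$t+j/S$. In both cases the rapid decay of $\rho$ gives the result.
\end{proof}

For $T\geq1$ and $t>0$ define
\begin{align}\label{ST}
\cS_Te(t):=\int\beta(s)\,e(t-ts/T)\,ds,&&f_T:=\beta_T*\one_{[-1,1]}.
\end{align}
Formula \eqref{conv} with $k=\beta_{T/t}$ reads
$\cS_Te(t)=\int f_T(s/t)\,d\mathfrak m(s)$.

\begin{lemma}\label{l:smoothing}
Let $d\geq0$. Suppose that $|e(t)|\leq A\la t\ra^d$ on $\R$, and that
$|e^{(j)}(t)|\leq At^{d-j}$ for $t\geq t_0/2$ and some $j\geq1$. Then
\[|\cS_Te(t)-e(t)|\leq CAt^dT^{-j},\qquad t\geq t_0,\ T\geq1,\]
where $C$ depends only on $j$, $d$, $t_0$ and $\beta$.
\end{lemma}
\begin{proof}
All moments of $\beta$ of positive order vanish. On $|s|\leq T/2$, expand
$e(t-ts/T)$ by Taylor's formula at $s=0$, with remainder $O(At^d|s/T|^j)$. By
interpolation on $[t/2,3t/2]$, the Taylor coefficients $t^ie^{(i)}(t)$, $i<j$,
are $O(At^d)$. On $|s|>T/2$, both $e(t-ts/T)$ and its Taylor polynomial therefore
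contribute $O(At^dT^{-\infty})$, since $\beta$ decays rapidly.
\end{proof}

Applying this to $e(t)=c_n\sgn(t)|t|^n$ at $t=1$, we obtain
\[c(T):=(2\pi)^{-n}\int_{\R^n}f_T(|\zeta|)\,d\zeta=c_n+O(T^{-\infty}).\]

\subsection{Perturbation of the coefficients}\label{a:pert}
Fix a finite atlas of $M$ in whose charts $dm$ is the Lebesgue measure, together
with unitary frames of $E$. Let $L$ be a differential operator of order at most
$2$, either on $E\to\R\times M$ or on the trivial bundle of rank $r$ over $\R^n$.
We denote by $|L|_j$ the supremum of the derivatives of order $\leq j$ of its
coefficients. A set of such operators is \emph{uniform} if they are symmetric, if
their principal symbols are scalar and $\geq c|\zeta|^2$ for a common $c>0$, and
if each norm $|\cdot|_j$ is bounded on the set. The convex hull of a uniform set
is uniform. Below, constants may depend on the uniform set. We write
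$\|G\|_j:=\max_{i\leq j}\sup_\nu\la\nu\ra^j|G^{(i)}(\nu)|$.

\begin{lemma}\label{l:HS}
There is $j_0=j_0(n)$ with the following property. Let $L$ vary in a uniform set
and depend smoothly, for all the norms $|\cdot|_j$, on finitely many real
parameters. Let $G$ be a Schwartz function. Then the kernel $G(L)(z,z)$ is smooth
in the parameters, and its derivatives of order $|\alpha|\leq3$ satisfy
\[|\partial^\alpha G(L)(z,z)|\leq C\|G\|_{j_0}
\sum\prod_i|\partial^{\alpha_i}L|_{j_0}.\]
The sum is over the decompositions of $\alpha$ into non-zero multi-indices
$\alpha_i$, and it equals $1$ for $\alpha=0$.
\end{lemma}
\begin{proof}
By elliptic regularity and duality, $(L+i)^j:H^{2j}\to L^2$ is an isomorphism for
every $j\in\Z$, uniformly in $L$. So $(L-\omega)^{-1}:H^{2j}\to H^{2j+2}$ has
norm at most $C_j\la\omega\ra/|\Im\omega|$. Let $\tilde G$ be an almost analytic
extension of $(\nu+i)^{2n}G(\nu)$ with
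$|\bar\partial\tilde G(\omega)|\leq C\|G\|_{j_0}|\Im\omega|^4\la\omega\ra^{-7}$.
The Helffer--Sj\"ostrand formula \cite[Chapter 8]{DS} gives
\[G(L)=\frac1\pi\int_{\mathbb C}\bar\partial\tilde G(\omega)\,
(L+i)^{-2n}(L-\omega)^{-1}d^2\omega.\]
Differentiate under the integral, using $\partial R=-R(\partial L)R$ for each
resolvent $R$. At most four factors $(L-\omega)^{-1}$ occur in each term. We
obtain the stated bound for the norm of $\partial^\alpha G(L)$ from $H^{-2n}$ to
$H^{2n}$. By the Sobolev embedding, this norm controls the supremum of the
kernel. Higher derivatives exist by the same argument.
\end{proof}

For $L\geq0$ on $\R\times M$, let $\gamma_L\,dy\,dm$ be the Riemannian density
defined by the principal symbol of $L$. Put
\begin{equation}\label{cR}
\cR(L)(z):=\tr f_T(\sqrt L/t)(z,z)-rc(T)t^n\gamma_L(z).
\end{equation}

\begin{lemma}\label{l:freeze}
There is an integer $\ell=\ell(n)\geq1$ such that for all non-negative $L_0,L_1$
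in a uniform set, all $t\geq t_0$, $T\geq1$ and $z\in\R\times M$,
\begin{align*}
|\cR(L_0)(z)|&\leq CT^\ell t^{n-2},\\
|\cR(L_1)(z)-\cR(L_0)(z)|&\leq CT^\ell t^{n-2}|L_1-L_0|_\ell.
\end{align*}
\end{lemma}
\begin{proof}
Set $L_\tau:=L_0+\tau(L_1-L_0)$ for $0\leq\tau\leq1$. The function
$\nu\mapsto f_T(\sqrt\nu)=\frac1{2\pi}\int\hat f_T(s)\cos(s\sqrt\nu)\,ds$ is
entire. Let $G_T(\nu)$ be its product with a fixed smooth function of $T^2\nu$
which equals $1$ on $[-1,\infty)$ and $0$ on $(-\infty,-2]$. Since
$\hat f_T(s)=2\hat\beta(s/T)\sin(s)/s$, each norm $\|G_T\|_j$ grows at most
polynomially in $T$. Moreover $G_T(L)=f_T(\sqrt L)$ whenever $L\geq-T^{-2}$.

Let $C_0$ be a large constant. If $t_0\leq t\leq C_0T$, both estimates follow
from Lemma \ref{l:HS} applied to $L_\tau$ and $G=G_T(\cdot/t^2)$, because powers
of $t$ can be absorbed in $T^\ell$.

Suppose that $t\geq C_0T$. In one of our charts, centered at $z$ and of radius
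independent of $z$, write
\[L_\tau=\sum D_ia^{ij}D_j+\sum(b^jD_j+D_jb^j)+V,\qquad D_j=-i\partial_j,\]
with $a^{ij}$ real scalars and $b^j,V$ Hermitian matrices. Let $\varpi$ be an odd
map in $\cunc(\R^n,\R^n)$ which is the identity on a ball of radius larger than
the propagation speeds of all the $L_\tau$. For $|\hbar|\leq1/(C_0T)$, let
$L_{\tau,\hbar}$ be the operator of the same form on $\R^n$ whose coefficients at
the point $v$ are
\[a^{ij}(v'),\quad\hbar b^j(v'),\quad\hbar^2V(v'),\qquad
\text{where }v':=\hbar T\varpi(v/T).\]
For $C_0$ large, $v'$ stays in the chart, these operators form a uniform set, and
$L_{\tau,\hbar}\geq-C\hbar^2\geq-T^{-2}$. For $i\leq2$ we have
\begin{align*}
|\partial_\hbar^iL_{\tau,\hbar}|_{j_0}\leq CT^i,&&
|\partial_\tau\partial_\hbar^iL_{\tau,\hbar}|_{j_0}\leq CT^i|L_1-L_0|_{j_0+3}.
\end{align*}
By Lemma \ref{l:HS}, the function $K(\tau,\hbar):=\tr G_T(L_{\tau,\hbar})(0,0)$
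satisfies, for a suitable $\ell$,
\begin{align}\label{K2}
|\partial_\hbar^2K|\leq CT^\ell,&&
|\partial_\tau\partial_\hbar^2K|\leq CT^\ell|L_1-L_0|_\ell.
\end{align}

The reflection $v\mapsto-v$ conjugates $L_{\tau,\hbar}$ to $L_{\tau,-\hbar}$, so
$K$ is even in $\hbar$. The operator $L_{\tau,0}$ has constant coefficients, and
$K(\tau,0)=rc(T)\gamma_{L_\tau}(z)$. Where $\varpi(v/T)=v/T$, the operator
$L_{\tau,1/t}$ is $t^{-2}L_\tau$ written in coordinates dilated by $t$. So
\eqref{fps} gives $t^nK(\tau,1/t)=\tr f_T(\sqrt{L_\tau}/t)(z,z)$. Since
$\partial_\hbar K(\tau,0)=0$, we arrive at
\[\cR(L_\tau)(z)=t^n\int_0^{1/t}\Big(\frac1t-\hbar\Big)
\partial_\hbar^2K(\tau,\hbar)\,d\hbar.\]
Both estimates now follow from \eqref{K2}.
\end{proof}

\subsection{The compact part}
The last statement is a local form of the theorems of H\"ormander \cite{hor} and
of Duistermaat and Guillemin \cite{DG}. We include the argument because $X$ is
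not compact, and not even complete for $p>1$.

\begin{prop}\label{p:loc}
Let $H$ be admissible, $0\leq\psi\in\cunc(X)$ and $A:=rc_n\int\psi\,dg_p$. Then
$N_\psi(\mu)=A\mu^n+O(\mu^{n-1})$. The remainder is $o(\mu^{n-1})$ if the
periodic geodesics have measure zero.
\end{prop}
\begin{proof}
Let $e$ be the odd extension of $N_\psi$. Let $(u_j)$ be an orthonormal basis of
eigensections of $H$, with eigenvalues $\mu_j^2$, and let $\Omega$ be a compact
neighborhood of $\supp\psi$. For $|s|\leq s_0$ small, the kernel of
$U(s):=\cos(s\sqrt H)$ near $\Omega\times\Omega$ is that of a Laplace type
operator on a closed manifold, by finite propagation speed. We use two classical
consequences of the short time parametrix, see \cite[Section 2]{DG} and
\cite[Sections 17.5 and 29.1]{horb}. The construction is the same on bundles,
since the principal symbol is scalar.
\begin{itemize}
\item[(a)] If $k$ is an even Schwartz function with
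$\supp\hat k\subset[-s_0,s_0]$, then
\begin{align*}
(k*e)(\mu)&=\hat k(0)A\mu^n+o(\mu^{n-1}),\\
(k*de)(\mu)&=\hat k(0)nA\mu^{n-1}+o(\mu^{n-1}).
\end{align*}
The first line has no term of order $\mu^{n-1}$, because Hadamard's expansion on
the diagonal proceeds in steps of two.
\item[(b)] If $B$ is a classical pseudodifferential operator of order $0$ with
kernel supported in $\Omega\times\Omega$, then, with $C$ independent of $B$,
\[\limsup_{\mu\to\infty}\mu^{1-n}\sum_{\mu\leq\mu_j\leq\mu+1}\|Bu_j\|^2
\leq C\int_{S^*X}|\sigma_0(B)|^2.\]
\end{itemize}
The first assertion of the proposition follows from (a) and Lemma \ref{l:taub}
with $S=s_0$.

Assume now that the periodic geodesics have measure zero. We claim that
$k*de=o(\mu^{n-1})$ whenever $\hat k\in\cunc(\R\setminus\{0\})$. Say
$\supp\hat k\subset(-S,S)$. Let $\Pi$ be the set of unit covectors over $\Omega$
whose geodesic either is periodic with period at most $S$, or is not defined on
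all of $[-S,S]$. This set is compact. A geodesic of the second kind meets
$\{y=R\}$ within time $S$, for every large $R$. By invariance of the Liouville
measure, the covectors with this property have measure at most $CS$ times the
area of $\{y=R\}$, which is $O(R^{-p(n-1)})$. So $\Pi$ has measure zero.

Given $\delta>0$, we can therefore write $\psi=B+B'$, with $B,B'$ as in (b), such
that $\int|\sigma_0(B)|^2<\delta^2$ and $B'$ is microlocally smoothing near
$\Pi$. We split accordingly
\begin{align*}
(k*de)(\mu)&=\sum_j\big(k(\mu-\mu_j)+k(\mu+\mu_j)\big)\la\psi u_j,u_j\ra\\
&=\frac1\pi\int\hat k(s)e^{is\mu}\Tr(\psi U(s))\,ds.
\end{align*}
We have $|\la Bu_j,u_j\ra|\leq\|Bu_j\|\,\|u_j\|_{L^2(\Omega)}$. By (b), the first
assertion and the Cauchy--Schwarz inequality, $B$ contributes at most
$C_k\delta\mu^{n-1}$ for large $\mu$.

The kernel of $U(s)$ solves the wave equation in each of its two space variables.
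By propagation of singularities, its wave front set is invariant under the
geodesic flow for as long as this flow is defined. Hence a singularity of
$\Tr(B'U(s))$ with $0<|s|<S$ could only come from a periodic geodesic of period
$|s|$ through the microsupport of $B'$. There is no such geodesic, so $B'$
contributes $O(\mu^{-\infty})$. Since $\delta$ is arbitrary, the claim is proved.

Applying the claim to the primitive of $k$, whose Fourier transform is
$\hat k(s)/(is)$, we also get $k*e=o(\mu^{n-1})$. Hence (a) holds for every even
$k$ with $\hat k\in\cunc(\R)$, and in particular for $k=\rho_S$ with any
$S\geq1$. Lemma \ref{l:taub} then gives
\[\limsup_{\mu\to\infty}\mu^{1-n}|e(\mu)-A\mu^n|\leq CA/S,\]
and it remains to let $S\to\infty$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BL} M.~van den Berg and M.~Lianantonakis,
{\sl Asymptotics for the spectrum of the Dirichlet Laplacian on horn-shaped
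regions,} Indiana Univ. Math. J. {\bf 50} (2001), 299--333.

\bibitem{bon} Y.~Bonthonneau,
{\sl Weyl laws for manifolds with hyperbolic cusps,} arXiv:1512.05794.

\bibitem{DS} M.~Dimassi and J.~Sj\"ostrand,
{\sl Spectral asymptotics in the semi-classical limit,}
London Math. Soc. Lecture Note Series {\bf 268}, Cambridge, 1999.

\bibitem{DG} J.~J.~Duistermaat and V.~Guillemin,
{\sl The spectrum of positive elliptic operators and periodic
bicharacteristics,} Invent. Math. {\bf 29} (1975), 39--79.

\bibitem{GM} S.~Gol\'enia and S.~Moroianu,
{\sl The spectrum of magnetic Schr\"odinger operators and $k$-form Laplacians on
conformally cusp manifolds,} arXiv:math/0507443.

\bibitem{GMm} S.~Gol\'enia and S.~Moroianu,
{\sl Spectral analysis of magnetic Laplacians on conformally cusp manifolds,}
Ann. Henri Poincar\'e {\bf 9} (2008), 131--179.

\bibitem{GMh} S.~Gol\'enia and S.~Moroianu,
{\sl The spectrum of Schr\"odinger operators and Hodge Laplacians on conformally
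cusp manifolds,} Trans. Amer. Math. Soc. {\bf 364} (2012), 1--29.

\bibitem{hor} L.~H\"ormander,
{\sl The spectral function of an elliptic operator,}
Acta Math. {\bf 121} (1968), 193--218.

\bibitem{horb} L.~H\"ormander,
{\sl The analysis of linear partial differential operators III, IV,}
Springer-Verlag, Berlin, 1985.

\bibitem{IT} A.~Ikeda and Y.~Taniguchi,
{\sl Spectra and eigenforms of the Laplacian on $S^n$ and $P^n(\mathbb C)$,}
Osaka J. Math. {\bf 15} (1978), 515--546.

\bibitem{ivrii} V.~Ivrii,
{\sl Microlocal analysis and precise spectral asymptotics,}
Springer-Verlag, Berlin, 1998.

\bibitem{JMP} A.~Jensen, E.~Mourre and P.~Perry,
{\sl Multiple commutator estimates and resolvent smoothness in quantum scattering
theory,} Ann. Inst. H. Poincar\'e Phys. Th\'eor. {\bf 41} (1984), 207--225.

\bibitem{MT} A.~Morame and F.~Truc,
{\sl Counting function of the embedded eigenvalues for some manifold with cusps,
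and magnetic Laplacian,} arXiv:1109.1995.

\bibitem{wlom} S.~Moroianu,
{\sl Weyl laws on open manifolds,} Math. Ann. {\bf 340} (2008), 1--21.

\bibitem{par} L.~Parnovski,
{\sl Spectral asymptotics of the Laplace operator on surfaces with cusps,}
Math. Ann. {\bf 303} (1995), 281--296.

\bibitem{ponge} R.~Ponge,
{\sl Semiclassical Weyl laws and noncommutative geometry on open manifolds with
conformally cusp metrics,} arXiv:2611.29139.

\bibitem{PS} G.~S.~Popov and M.~A.~Shubin,
{\sl Asymptotic expansion of the spectral function for second-order elliptic
operators in $\R^n$,} Funct. Anal. Appl. {\bf 17} (1983), 193--200.

\end{thebibliography}
\end{document}
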